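\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{facts}[lemma]{Facts}
\newtheorem*{theorem1}{Theorem I}
\newtheorem*{theorem2}{Theorem II}
\newtheorem*{theorem3}{Theorem III}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{defnotation}[lemma]{Definition-Notation}
\newtheorem{notconvention}[lemma]{Notation-Convention}
\newtheorem{openquestion}[lemma]{Open Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\asX}{\langle X\rangle}
\newcommand{\CK}{\mathfrak{C}_K(X,W)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hc}{\mathcal{H}}
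\newcommand{\Ec}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}

\title[Lyndon pairs and Artin-Schelter regularity]{Lyndon pairs and Artin-Schelter regularity:\\ a universality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Lyndon pair $(N,W)$ in an alphabet $X$ determines the class $\CK$ of graded $K$-algebras with obstruction set $W$. Gateva-Ivanova asked when such a class contains an Artin-Schelter regular algebra. We show that this question is equivalent to the general problem of solving polynomial equations in $K$. From any finite system of equations over $\mathbb{Z}$ we construct a Lyndon pair whose class contains a regular algebra exactly over those fields in which the system has a solution. The pair can be chosen in two letters, or with all atoms of length at most three. Conversely, every Lyndon pair is governed in this way by some system. It follows that the answer is not determined by $(N,W)$, even in characteristic zero, and that the problem is NP-hard over every field. The construction also applies to enveloping algebras of Lie algebras. Finally, we decide the three Lyndon pairs left open in Gateva-Ivanova's classification in dimension $7$.
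\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $K$ and a finite ordered alphabet $X$. The free algebra $K\asX$ is graded by the length $|w|$ of words, and $X^L$ is the set of words of length $L$. We write $<$ for the lexicographic order, in which a proper prefix of a word is smaller than the word. As in \cite{GI}, the \emph{leading word} of a nonzero homogeneous polynomial is its lexicographically \emph{smallest} word.

Suppose $A=K\asX/I$, where $I$ is a graded ideal lying in degrees $\geq 2$. A word is \emph{normal} if it is not the leading word of an element of $I$. The normal words form a basis of $A$. We shall constantly use the following rule.
\begin{equation}\label{rule}
\text{In $A$, each word $w$ is a combination of normal words $v\geq w$ with $|v|=|w|$.}
\end{equation}
The \emph{obstructions} of $A$ are the non-normal words whose proper subwords are all normal.

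\begin{notconvention}
A \emph{Lyndon word} is a nonempty word which is smaller than each of its proper nonempty suffixes. Let $N$ be a finite set of Lyndon words which contains $X$ and is closed under taking Lyndon subwords. Let $W$ consist of the Lyndon words outside $N$ whose proper Lyndon subwords lie in $N$. Then $(N,W)$ is a \emph{Lyndon pair}, and the members of $N$ are its \emph{atoms}. The set $N$ is \emph{connected} if the lengths of the atoms form an interval. We denote by $\CK$ the class of all graded algebras $K\asX/I$ with obstruction set $W$. The pair is \emph{regular} over $K$ if $\CK$ contains the enveloping algebra $U\g$ of a graded Lie algebra $\g=\Lie(X)/J$. This is the terminology of \cite{GI}, except that $N$ is always finite here.
\end{notconvention}

A connected graded algebra $A$ is \emph{Artin-Schelter regular} (\emph{AS regular}) \cite{AS} if
\begin{enumerate}
\item[(i)] its global dimension $d$ is finite;
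\item[(ii)] it has polynomial growth;
\item[(iii)] $\Ext^i_A(K,A)$ is zero for $i\neq d$ and one-dimensional for $i=d$.
\end{enumerate}
See \cite{Ro} for a survey. Building on Anick's work \cite{An}, Gateva-Ivanova and Fl{\o}ystad \cite{GIF,GI} showed that all members of $\CK$ satisfy (i) and (ii), with $d=|N|$. The main question of \cite{GI} is when some member also satisfies (iii). Section 5 of that paper asks, in addition, for combinatorial conditions which characterize the regular pairs.

Several partial answers are known. A regular pair yields an AS regular algebra \cite{FV}, and its set of atoms is connected \cite{GI}. Connectedness is not necessary for AS regularity, by the five-dimensional example of Fl{\o}ystad and Vatne \cite{FV}. The Fibonacci class of dimension six contains no bigraded AS regular algebra \cite[Proposition 8.1]{GIF}. Zhou and Lu \cite{ZL1,ZL2} studied AS regular algebras with Lyndon obstructions, notably in dimension five. The pairs which come from standard monomial Lie algebras are listed in \cite{GI} for two letters and $d=6,7$, and in \cite{GIR} for two or three letters and $d=8$. In those dimensions they are described by a simple condition on multidegrees.

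We prove three theorems. The first shows that the general question contains every problem on the solvability of polynomial equations over $\mathbb Z$ in a field.

\begin{theorem1}
Let $\Ec$ be a finite system of polynomial equations with integer coefficients. One can construct, in polynomial time, an alphabet $X$ and a Lyndon pair $(N,W)$, with $N$ connected, such that the following conditions are equivalent for every field $K$.
\begin{enumerate}
\item The system $\Ec$ has a solution in $K$.
\item The class $\CK$ contains the enveloping algebra of a graded Lie algebra.
\item The class $\CK$ contains an Artin-Schelter regular algebra.
\item The class $\CK$ contains a domain.
\end{enumerate}
Moreover, either one of the following may be required:
\begin{enumerate}
\item[(a)] the alphabet $X$ has two letters;
\item[(b)] every atom has length at most three.
\end{enumerate}
\end{theorem1}

The proof is completed in Subsection \ref{proofI}. In (3) the algebra is an arbitrary member of the class. It is not assumed to be multigraded, noetherian, or a domain. The bounds in (a) and (b) cannot be lowered, see Remark \ref{sharp}.

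The second theorem is a converse, proved in Subsection \ref{proofII}.

\begin{theorem2}
From any Lyndon pair $(N,W)$ one can compute a finite system of polynomial equations over $\mathbb{Z}$ which has a solution in a field $K$ if and only if $\CK$ contains an Artin-Schelter regular algebra.
\end{theorem2}

\begin{corollary}\label{cor}
\begin{enumerate}
\item Fix a field $K$. Deciding whether $\CK$ contains an AS regular algebra is computably equivalent to Hilbert's tenth problem over $K$ for systems with integer coefficients. It is NP-hard, already under either of the restrictions {\rm (a)} and {\rm (b)}.
\item For each $f\in\mathbb{Z}[t]$ there is a Lyndon pair in two letters such that $\CK$ contains an AS regular algebra exactly when $f$ has a root in $K$.
\item For each finite set $\Pi$ of primes there is a Lyndon pair in two letters such that $\CK$ contains an AS regular algebra exactly when $\operatorname{char}K\in\Pi$. There is another for which this happens exactly when $\operatorname{char}K\notin\Pi$.
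\end{enumerate}
\end{corollary}

Thus no condition on $(N,W)$ alone can answer either of the two questions of \cite{GI} for all fields of characteristic zero. Over a fixed field, such as $\mathbb{C}$, no criterion can be checked in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

Dependence on the field is already visible in dimension $7$. An open question in \cite[Section 9]{GI} asks which of the pairs in the letters $x<y$ with the following sets of atoms are regular:
\[
\begin{array}{l}
N_{10}=\{x,\ x^2y,\ x^2yxy,\ xy,\ xy^2,\ xy^3,\ y\},\\
N_{11}=\{x,\ x^3y,\ x^2y,\ xy,\ xyxy^2,\ xy^2,\ y\},\\
N_{12}=\{x,\ xy,\ xyxy^2,\ xyxy^3,\ xy^2,\ xy^3,\ y\}.
\end{array}
\]

\begin{theorem3}
The pairs with atoms $N_{10}$ and $N_{11}$ are not regular over any field. The pair with atoms $N_{12}$ is regular over $K$ if and only if $\operatorname{char}K=2$.
\end{theorem3}

Encoding equations by incidences of points and lines goes back to von Staudt. It underlies the universality theorems of Mn\"ev \cite{Mn} and Vakil \cite{Va}; see also \cite{Er} for strata of Hilbert schemes. The difficulty here is that $W$ prescribes only the leading words of the relations. All other terms are arbitrary, and the class always contains a monomial algebra. We choose $W$ so that \emph{every} algebra of the class determines a configuration with prescribed incidences, although that configuration may be collapsed. Condition (iii) then supplies one non-incidence, which is enough to prevent the collapse.

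Section \ref{sec:reg} derives the consequence of (iii) that we need. Section \ref{sec:conf} passes from equations to configurations, and Section \ref{sec:pair} from configurations to Lyndon pairs. In Section \ref{sec:nec} we recover a configuration from an algebra, and in Section \ref{sec:lie} we build a Lie algebra from a configuration. Theorems I and II are proved in Section \ref{sec:main}, and Theorem III in Section \ref{sec:seven}.

\section{A necessary condition for Artin-Schelter regularity}\label{sec:reg}

\subsection{Lyndon words and normal bases}
As usual, $[l]$ denotes the standard bracketing of a Lyndon word $l$.

\begin{facts}\label{facts}
The following hold over any field.
\begin{enumerate}
\item \cite[Section 5.1]{Lo} If $u<v$ are Lyndon words, then $uv$ is a Lyndon word and $u<uv<v$. Every word is uniquely a non-increasing product of Lyndon words, called its factors.
\item \cite[Theorems 4.9 and 5.1]{Re} The elements $[l]$ form a basis of $\Lie(X)$. Each $[l]$ is monic with leading word $l$.
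\item \cite[Theorem II]{GI}, \cite[Theorem A]{GIF} Let $N=\{l_1>\dots>l_d\}$ and $A\in\CK$. The normal words of $A$ are the products $l_1^{k_1}\cdots l_d^{k_d}$, and $A$ has global dimension and Gelfand-Kirillov dimension $d$.
\item \cite[Theorem 2.1]{FV} The enveloping algebra of a finite-dimensional positively graded Lie algebra is AS regular.
\end{enumerate}
\end{facts}

The next two lemmas are known, and the second is due to Lalonde and Ram \cite{LR}. We include their short proofs.

\begin{lemma}\label{first}
Let $l$ be a Lyndon word. A nonempty word $w$ satisfies $w\geq l$ if and only if its first factor is $\geq l$.
\end{lemma}

\begin{proof}
Write $w=w_1w'$, where $w_1$ is the first factor. If $w_1\geq l$, then $w\geq l$. Suppose $w_1<l$. If $w_1$ is not a prefix of $l$, then $w<l$. Otherwise $l=w_1l'$. Induction on the number of factors gives $w'<l<l'$, so again $w<l$.
\end{proof}

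\begin{lemma}\label{LR}
Let $\g=\Lie(X)/J$ be graded, and let $N(\g)$ be the set of Lyndon words which are not leading words of elements of $J$. Then the elements $[l]$, $l\in N(\g)$, form a basis of $\g$. For a Lyndon word $w\notin N(\g)$, the element $[w]\in\g$ is a combination of basis elements $[l]$ with $l>w$ and $|l|=|w|$. The normal words of $U\g$ are the non-increasing products of members of $N(\g)$.
\end{lemma}

\begin{proof}
The first two assertions follow from Facts \ref{facts}(2). The factors of a normal word are normal, so they belong to $N(\g)$. By the Poincar\'e-Birkhoff-Witt theorem, each degree contains as many normal words as non-increasing products of members of $N(\g)$.
\end{proof}

\subsection{The largest letter is not a zero divisor}

\begin{proposition}\label{nzd}
Let $A\in\CK$, and let $z$ be the largest letter of $X$.
\begin{enumerate}
\item $\Tor^A(K,K)$ is finite-dimensional and vanishes in internal degrees greater than $\sum_{l\in N}|l|$.
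\item If $A$ is AS regular, then $fz\neq0$ for every nonzero $f\in A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $N=\{l_1>\dots>l_d\}$, so that $l_1=z$. Put $I_0=0$. For $j\geq1$, let $I_j\subseteq A$ be the span of all words $\geq l_j$. This is a right ideal, and by (\ref{rule}) the normal words $\geq l_j$ form a basis of it. By Lemma \ref{first}, the module $M_j=A/I_j$ has the basis $l_{j+1}^{k_{j+1}}\cdots l_d^{k_d}$. In particular, $M_1=A/zA$ and $M_d=K$.

Let $l=l_{j+1}$. We claim that $lI_j\subseteq I_j$. Take a normal word $w$ with first factor $l'\geq l_j$. Any normal word $v$ in the expansion of $lw$ satisfies $v\geq lw\geq ll'$, and $ll'$ is a Lyndon word. The first factor of $v$ is therefore an atom $\geq ll'>l$. Hence $v\in I_j$, as claimed.

So left multiplication by $l$ is an endomorphism of $M_j$. The bases above show that
\begin{equation}\label{flag}
0\longrightarrow M_j(-|l|)\stackrel{l}{\longrightarrow}M_j\longrightarrow M_{j+1}\longrightarrow0
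\end{equation}
is exact. Successive mapping cones give a finite graded free resolution of $M_j$, with one generator of degree $\sum_{i\in S}|l_i|$ for each $S\subseteq\{1,\dots,j\}$. This proves (1). It also shows that each graded space $\Ext^i_A(M_j,A)$ is bounded below.

By (1), $K$ has a finite free resolution on both sides. Dualizing it shows that condition (iii) does not depend on the side. Assume that $A$ is AS regular, so $\Ext^{d-1}_A(M_d,A)=0$. From (\ref{flag}) we get an exact sequence
\[
\Ext^{j-1}_A(M_j,A)\longrightarrow\Ext^{j-1}_A(M_j,A)\longrightarrow\Ext^{j}_A(M_{j+1},A),
\]
whose first map raises degrees by $|l_{j+1}|$. If the last term is zero, that map is surjective, and boundedness forces $\Ext^{j-1}_A(M_j,A)=0$. Descending induction gives $\Hom_A(A/zA,A)=0$, which is (2).
\end{proof}

\section{Polynomial equations and configurations}\label{sec:conf}

A vector $u=(u(1),\dots,u(4))\in K^4$ has \emph{type} $i$ if its \emph{first} nonzero coordinate is $u(i)=1$. A linear form $\lambda=(\lambda(1),\dots,\lambda(4))$ on $K^4$ has \emph{type} $j$ if its \emph{last} nonzero coefficient is $\lambda(j)=1$.

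\begin{definition}
A \emph{configuration} consists of finite sets $\Pc$ of points and $\Hc$ of hyperplanes, together with the following data: types $i(p),j(h)\in\{1,2,3,4\}$ for $p\in\Pc$ and $h\in\Hc$; disjoint subsets $I_h,O_h\subseteq\Pc$ for each $h$; a marked point $e$; and a marked hyperplane $h_0$. We require two conditions.
\begin{enumerate}
\item[\textbf{A1.}] If $p\in I_h$, then $i(p)\neq j(h)$. For each $p$ and each $j\neq i(p)$ there is an $h$ with $p\in I_h$ and $j(h)=j$.
\item[\textbf{A2.}] One has $e\in O_{h_0}$. For each $p\neq e$ there is an $h$ with $e\in I_h$ and $p\in O_h$.
\end{enumerate}
A \emph{weak realization} over $K$ consists of vectors $u_p$ of type $i(p)$ and forms $\lambda_h$ of type $j(h)$ such that
\[
\lambda_h(u_p)=0\ \text{ whenever } p\in I_h,\qquad\text{and}\qquad\lambda_{h_0}(u_e)\neq0.
\]
It is \emph{strong} if $\lambda_h(u_p)\neq0$ whenever $p\in O_h$. In either case distinct points may receive the same vector, and unprescribed incidences are allowed.
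\end{definition}

\begin{proposition}\label{staudt}
From a system $\Ec$ one can construct in polynomial time a configuration with the following properties, for every field $K$. If $\Ec$ is solvable in $K$, then there is a strong realization over $K$. If there is a weak realization over $K$, then $\Ec$ is solvable in $K$.
\end{proposition}

\begin{proof}
Introduce a new unknown for each intermediate sum, product and negative in $\Ec$. We may then assume that the unknowns are $t_0,\dots,t_n$, subject to $t_0=0$, $t_1=1$ and to equations of the shape
\begin{equation}\label{eq}
t_\delta=t_\alpha t_\beta+t_\gamma.
\end{equation}
For example, $t_0=t_1t_\beta+t_\gamma$ says that $t_\gamma=-t_\beta$. We include among these equations the identities
\begin{equation}\label{taut}
t_\alpha=t_\alpha t_1+t_0,\qquad t_\alpha=t_1t_\alpha+t_0\qquad(0\leq\alpha\leq n).
\end{equation}

\emph{The configuration.} For each $\alpha$ take a point $Y_\alpha$ of type $1$, a point $D_\alpha$ of type $2$, and a hyperplane $V_\alpha$ of type $2$. Put every $Y_\alpha$ into $I_{V_0}$. For each equation (\ref{eq}) take a new point $R$ of type $1$, put it into $I_{V_\beta}$, and take two new hyperplanes $h',h''$ of type $3$ with
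\[
I_{h'}=\{Y_\gamma,D_\alpha,R\},\qquad I_{h''}=\{Y_\delta,D_0,R\}.
\]
Let $e=Y_1$. Let $h_0$ have type $3$, with $I_{h_0}=\{Y_0\}$ and $O_{h_0}=\{e\}$.

For each $p$ and each $j\neq i(p)$ add a hyperplane $h_{p,j}$ of type $j$ with $I_{h_{p,j}}=\{p\}$. For each $p\neq e$ add a hyperplane $h_p$ of type $4$ with $I_{h_p}=\{e\}$ and $O_{h_p}=\{p\}$. All other sets $O_h$ are empty. Conditions \textbf{A1} and \textbf{A2} hold by construction.

\emph{A solution gives a strong realization.} Given a solution $(t_\alpha)$, put
\[
u_e=(1,0,1,1),\qquad u_{Y_\alpha}=(1,0,t_\alpha,0)\quad(\alpha\neq1),
\]
\[
u_{D_\alpha}=(0,1,t_\alpha,0),\qquad u_R=(1,t_\beta,t_\delta,0),
\]
and
\[
\lambda_{V_\alpha}=(-t_\alpha,1,0,0),\qquad\lambda_{h_0}=(0,0,1,0),
\]
\[
\lambda_{h'}=(-t_\gamma,-t_\alpha,1,0),\qquad\lambda_{h''}=(-t_\delta,0,1,0).
\]
For $h_{p,j}$ take the form $u\mapsto u(j)-u_p(j)\,u(i(p))$. It has type $j$, because $u_p(j)=0$ when $j<i(p)$. For $h_p$ take $(-1,0,0,1)$ if $i(p)=1$, and $(-1,1,0,1)$ if $i(p)=2$. This form vanishes on $u_e$ and takes the value $\pm1$ on $u_p$. The only remaining incidence that is not immediate is $\lambda_{h'}(u_R)=0$, and it is equation (\ref{eq}).

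\emph{A weak realization gives a solution.} Write $\lambda_{V_\alpha}=(-\xi_\alpha,1,0,0)$. Then
\[
u_{Y_\alpha}=(1,\xi_0,\eta_\alpha,*),\qquad u_{D_\alpha}=(0,1,\sigma_\alpha,*)
\]
for some scalars $\eta_\alpha,\sigma_\alpha$. Put $\xi'_\alpha=\xi_\alpha-\xi_0$, $\eta'_\alpha=\eta_\alpha-\eta_0$ and $\sigma'_\alpha=\sigma_\alpha-\sigma_0$. The conditions on $h_0$ give $\eta'_1\neq0$.

Consider the point $R$ attached to (\ref{eq}). The second coordinate of $u_R$ is $\xi_\beta$. Its third coordinate equals both $\eta_\gamma+\sigma_\alpha\xi'_\beta$ and $\eta_\delta+\sigma_0\xi'_\beta$. Hence
\[
\eta'_\delta=\sigma'_\alpha\xi'_\beta+\eta'_\gamma.
\]
For the equations (\ref{taut}) this reads $\eta'_\alpha=\sigma'_\alpha\xi'_1=\sigma'_1\xi'_\alpha$. Therefore $\sigma'_\alpha\xi'_\beta=\eta'_\alpha\eta'_\beta/\eta'_1$, and $t_\alpha=\eta'_\alpha/\eta'_1$ is a solution.
\end{proof}

\section{The Lyndon pair of a configuration}\label{sec:pair}

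A configuration is fixed from here to the end of Section \ref{sec:lie}.

\subsection{Two codings}
We choose an alphabet $X$ with largest letter $z$, an integer $L$, and \emph{code words}
\[
m_h\ (h\in\Hc),\qquad a_1,\ a_2,\ a_3,\ a_4,\qquad w_p\ (p\in\Pc,\ p\neq e).
\]
We also put $w_e=z$. Either of the following codings may be used.

\emph{The short coding.} Here $L=1$. The code words and $z$ are distinct letters, ordered as in \textbf{P1} below, and they make up $X$.

\emph{The binary coding.} Here $X=\{x<z\}$. Let $s$ be least with $2^s\geq|\Pc|+|\Hc|+4$. Put $L=2s+4$, and let $B$ be the set of products of $s$ words from $\{xz,zz\}$. Let $a_1<\dots<a_4$ be the four smallest words in $xxzzB$, and let the $w_p$, $p\neq e$, be further distinct words in this set. Let the $m_h$ be distinct words in $xxzxzzBz^{2s+2}$. They have length $2L$.

In both codings the $a_i$ and the $w_p$, $p\ne e$, have length $L$, and the $m_h$ have a common length. Moreover:
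\begin{enumerate}
\item[\textbf{P1.}] The code words and $z$ are Lyndon words, none is a prefix of another, and $m_h<a_1<\dots<a_4<w_p\leq z$ for all $h$ and $p$.
\item[\textbf{P2.}] Let $v$ be a product of code words and letters $z$. Suppose a nonempty suffix of $v$ begins with a code word $u$, or is a prefix of $u$. Then that suffix starts at one of the terms of the product, and this term is $u$.
\end{enumerate}
For the binary coding, both properties follow from the fact that each code word ends in $z$ and contains $xx$ exactly once, at its beginning.

Put $k_e=L$, and $k_p=1$ for $p\neq e$. Then $\bar p=w_p^{k_p}$ has length $L$ for every $p$. We order $\Pc$ by the words $\bar p$, so that $e$ is the largest point.

\subsection{Forbidden words and atoms}

\begin{defnotation}\label{pairdef}
The \emph{forbidden words} are the following, where $p\in\Pc$ and $h\in\Hc$:
\begin{equation}\label{forb}
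\begin{array}{ll}
a_{i(p)}\bar p, &\\
m_ha_i & \text{for } i\neq j(h),\\
m_hw_p & \text{for } p\notin O_h,\\
m_ha_{j(h)}\bar p\quad & \text{for } p\notin I_h \text{ with } i(p)\neq j(h).
\end{array}
\end{equation}
Put $c=|m_h|+2L$. Let $N$ be the set of Lyndon words of length at most $c$ with no forbidden subword, and let $(N,W)$ be the resulting Lyndon pair.
\end{defnotation}

The forbidden words are Lyndon words, by \textbf{P1} and Facts \ref{facts}(1). Consequently a word of length at most $c$ is normal for the algebras of $\CK$ exactly when it has no forbidden subword.

In the short coding $c=3$. In the binary coding $c=4L$, so $|N|<2^{4L+1}$. In both cases the pair can be written down in time polynomial in $|\Pc|+|\Hc|$. The set $N$ is connected, as the atoms $a_1a_2^k$, respectively $xz^k$, show.

\begin{lemma}\label{normal}
Let $h\in\Hc$, and let $\omega,\omega'\in X^L$ with $\omega\geq a_1$.
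\begin{enumerate}
\item The word $m_h\omega$ fails to be normal exactly when $\omega=a_i$ with $i\neq j(h)$, or $\omega$ begins with $w_p$ for some $p\notin O_h$.
\item Suppose $m_h\omega$ is normal. Then $m_h\omega\omega'$ fails to be normal exactly when $\omega=a_{j(h)}$ and $\omega'=\bar p$ with $p\notin I_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \textbf{P2}, no forbidden subword starts strictly inside $m_h$. Forbidden words are longer than $L$, and (1) follows.

In (2), a forbidden subword is either a prefix or lies in $\omega\omega'$. A forbidden prefix is $m_ha_{j(h)}\bar p$, with $p\notin I_h$ and $i(p)\neq j(h)$. A forbidden subword of $\omega\omega'$ cannot begin with any $m_{h'}$. In the binary coding it would be too long, and in the short coding this would contradict $\omega\geq a_1$. So it is $\omega\omega'=a_{i(p)}\bar p$. In that case $i(p)=j(h)$ by (1), and $p\notin I_h$ by \textbf{A1}. The two cases together account for all $p\notin I_h$.
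\end{proof}

\section{The configuration determined by an algebra in $\CK$}\label{sec:nec}

\begin{proposition}\label{nec}
Let $(N,W)$ be the pair of Definition-Notation \ref{pairdef}. Suppose that right multiplication by $z$ is injective on some $A\in\CK$. Then the configuration has a weak realization over $K$.
\end{proposition}

\begin{proof}
\emph{Step 1. Vectors and forms.} Put $\Sigma=\{\omega\in X^L\mid\omega\geq a_1\}$. For each $p$, reducing the word $a_{i(p)}\bar p$ gives a relation of $A$,
\[
\rho_p=\sum_{\omega\in\Sigma,\ \omega'\in X^L}\rho_p(\omega,\omega')\,\omega\omega'.
\]
It is monic with leading word $a_{i(p)}\bar p$, and all its other words are normal. For $p,q\in\Pc$ put
\[
u_{p,q}=\bigl(\rho_p(a_1,\bar q),\dots,\rho_p(a_4,\bar q)\bigr),\qquad u_p=u_{p,p}.
\]
Then $u_p$ has type $i(p)$. Since $a_{i(q)}\bar q$ is not normal,
\begin{equation}\label{offdiag}
u_{p,q}(i(q))=0\qquad\text{for }p\neq q.
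\end{equation}

Fix $h$, and write $m=m_h$ and $j=j(h)$. The words which have a prefix of length $|m|$ greater than $m$ span a right ideal of $A$. We write $\equiv$ for congruence modulo this right ideal. By (\ref{rule}), the normal words beginning with $m$ are linearly independent modulo it.

Let $\Sigma_h=\{\mu\in\Sigma\mid m\mu\text{ is normal}\}$. For $\omega\in\Sigma$ there are unique scalars with
\[
m\omega\equiv\sum_{\mu\in\Sigma_h}b_h(\omega,\mu)\,m\mu,
\]
and $b_h(\omega,\mu)=0$ for $\mu<\omega$. Define $\lambda_h(i)=b_h(a_i,a_j)$. This is a form of type $j$.

If $\omega$ is not one of the $a_i$, then $b_h(\omega,a_j)=0$. Indeed, by Lemma \ref{normal}(1), either $m\omega$ is already normal or $\omega>a_4$. The equality $m\rho_p=0$ thus becomes
\begin{equation}\label{master}
\sum_{\mu\in\Sigma_h,\ \omega'\in X^L}C_{h,p}(\mu,\omega')\,m\mu\omega'\equiv0,
\end{equation}
where
\begin{equation}\label{coef}
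C_{h,p}(\mu,\omega')=\sum_{\omega\leq\mu}b_h(\omega,\mu)\rho_p(\omega,\omega'),\qquad C_{h,p}(a_j,\bar q)=\lambda_h(u_{p,q}).
\end{equation}
By Lemma \ref{normal}(2), the only non-normal words in (\ref{master}) are the $ma_j\bar q$ with $q\notin I_h$.

\emph{Step 2. The incidences hold.} Let $q\in I_h$. Reduce (\ref{master}) to normal form and take the coefficient of the normal word $ma_j\bar q$. By (\ref{rule}), a non-normal word $ma_j\bar r$ contributes only if $r<q$. So there are scalars $\gamma_r$ with
\begin{equation}\label{tri}
\lambda_h(u_{p,q})+\sum_{r<q}\gamma_r\,\lambda_h(u_{p,r})=0.
\end{equation}
We prove the following two statements by induction on $q$:
\begin{equation}\label{claim}
\begin{array}{ll}
\lambda_h(u_{p,q})=0\quad&\text{whenever }p\geq q\text{ and }q\in I_h;\\
u_{p,q}=0&\text{whenever }p>q.
\end{array}
\end{equation}
If $p\geq q$, then $u_{p,r}=0$ for all $r<q$ by induction, and (\ref{tri}) gives the first statement.

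Suppose $p>q$ and $u_{p,q}\neq0$. Let the first nonzero coordinate of $u_{p,q}$ be in position $k$. By (\ref{offdiag}), $k\neq i(q)$. By \textbf{A1} there is a hyperplane $h$ of type $k$ with $q\in I_h$. Then $\lambda_h(u_{p,q})=u_{p,q}(k)\neq0$, which contradicts the first statement. This proves (\ref{claim}).

Taking $p=q$, we get $\lambda_h(u_q)=0$ whenever $q\in I_h$. So far we have not used the hypothesis on $z$.

\emph{Step 3. The non-incidence holds.} Assume, for a contradiction, that $\lambda_{h_0}(u_e)=0$.

We cannot have $\rho_e=fz^L$ in $K\asX$. Indeed, all words of length $L$ are normal, so $f$ would be a nonzero element of $A$ with $fz^L=0$. Hence there is a smallest $\mu\in\Sigma$ such that
\[
\rho_e(\mu,\omega')\neq0\quad\text{for some }\omega'\neq z^L.
\]
Fix such an $\omega'$. All words of $\rho_e$ are $\geq a_{i(e)}z^L$, so $\mu\neq a_{i(e)}$.

There is a hyperplane $h$ with
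\[
\lambda_h(u_e)=0\qquad\text{and}\qquad\mu\in\Sigma_h.
\]
If $\mu=a_k$, use \textbf{A1} to choose $h$ of type $k$ with $e\in I_h$. If $\mu=w_p$ with $p\neq e$, use \textbf{A2} to choose $h$ with $e\in I_h$ and $p\in O_h$. In every other case take $h=h_0$, recalling that $e\in O_{h_0}$. The two properties follow from Step 2, our assumption, and Lemma \ref{normal}(1).

Consider (\ref{master}) for this $h$ and for $p=e$. Since $e$ is the largest point, (\ref{claim}) gives $u_{e,q}=0$ for $q\neq e$. Hence $\lambda_h(u_{e,q})=0$ for all $q$. By (\ref{coef}), every non-normal word in (\ref{master}) has coefficient zero. The remaining words are linearly independent, so all coefficients vanish. On the other hand, the minimality of $\mu$ gives
\[
C_{h,e}(\mu,\omega')=\rho_e(\mu,\omega')\neq0.
\]
This contradiction completes the proof.
\end{proof}

\section{The Lie algebra of a strong realization}\label{sec:lie}

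\begin{proposition}\label{suff}
If the configuration has a strong realization over $K$, then the pair $(N,W)$ of Definition-Notation \ref{pairdef} is regular over $K$.
\end{proposition}

\begin{proof}
Let $*$ be the right adjoint action of $K\asX$ on $\Lie(X)$. Thus $f*g=[f,g]$ for a Lie element $g$, and $f*(gg')=(f*g)*g'$. Put
\[
\ba_i=[a_i],\qquad\bw_p=[w_p],\qquad\bu_p=\sum_iu_p(i)\,\ba_i.
\]

\emph{Step 1. The relations.} For each $p$ define the Lie element
\[
\rho_p=\bu_p*\bw_p^{k_p}=\bu_p\bw_p^{k_p}+\bw_pr_p.
\]
The second equality comes from expanding the commutators, and $r_p$ is a polynomial in $\bu_p$ and $\bw_p$. For each $h$, with $m=m_h$ and $j=j(h)$, define
\[
\begin{array}{ll}
f_{h,i}=[m]*\bigl(\ba_i-\lambda_h(i)\ba_j\bigr) & (i\neq j),\\[2pt]
g_{h,p}=[m]*\bw_p & (p\notin O_h),\\[2pt]
g'_{h,p}=[m]*\bigl(\ba_j\bw_p^{k_p}\bigr) & (p\notin I_h\cup O_h,\ i(p)\neq j),\\[2pt]
g'_{h,p}=[m]*\bigl(\ba_j\bw_p^{k_p}+\lambda_h(u_p)^{-1}\bw_pr_p\bigr)\quad & (p\in O_h,\ i(p)\neq j).
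\end{array}
\]
All these are homogeneous Lie elements.

If $g$ is a product of elements $\ba_i$ and $\bw_p$, then
\begin{equation}\label{expand}
f*g=fg+\sum\pm\,g_1fg_2,
\end{equation}
where each $g_1$ is a nonempty product of such elements. By \textbf{P1}, every word of $g_1fg_2$ is larger than every word beginning with $m$. Note also that $\lambda_h(i)=0$ for $i>j$. It follows that our elements are monic and that their leading words are exactly the forbidden words (\ref{forb}).

\emph{Step 2. The relations form a Gr\"obner basis.} By \textbf{P1} and \textbf{P2}, no forbidden word contains another, and the only overlaps of forbidden words are
\[
v=m\,a_{i(p)}\,\bar p,\qquad m=m_h,\quad i(p)\neq j=j(h).
\]
Let $I_v$ be the span of the products $v_1fv_2$ of degree $|v|$, with $f$ one of our relations and $v_1,v_2$ words, whose leading word is larger than $v$. By the Diamond Lemma \cite{Be}, it suffices to show that
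\begin{equation}\label{amb}
m\rho_p-f_{h,i(p)}\,\bar p\in I_v.
\end{equation}

Since $\lambda_h(j)=1$, we have
\[
\bu_p=\sum_{i\neq j}u_p(i)\bigl(\ba_i-\lambda_h(i)\ba_j\bigr)+\lambda_h(u_p)\,\ba_j.
\]
Substituting this into $[m]*\rho_p$ gives
\begin{equation}\label{identity}
[m]\rho_p-\rho_p[m]=\sum_{i\neq j}u_p(i)\,f_{h,i}*\bw_p^{k_p}+G,
\end{equation}
where
\[
G=[m]*\bigl(\lambda_h(u_p)\ba_j\bw_p^{k_p}+\bw_pr_p\bigr)=
\begin{cases}
g_{h,p}*r_p & \text{if } p\in I_h,\\
\lambda_h(u_p)\,g'_{h,p} & \text{if } p\in O_h,\\
\lambda_h(u_p)\,g'_{h,p}+g_{h,p}*r_p & \text{otherwise.}
\end{cases}
\]
The term $g_{h,p}*r_p$ lies in $I_v$ by (\ref{expand}), since $w_p>a_{i(p)}$. If $\lambda_h(u_p)\neq0$, the types force $j>i(p)$, and then $g'_{h,p}\in I_v$. Hence $G\in I_v$.

In the sum in (\ref{identity}), the terms with $i<i(p)$ vanish, and those with $i>i(p)$ lie in $I_v$. The term with $i=i(p)$ is congruent to $f_{h,i(p)}\bar p$ modulo $I_v$. The left-hand side is congruent to $m\rho_p$. This proves (\ref{amb}).

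\emph{Step 3. Truncation.} Let $\widetilde\g$ be the Lie algebra defined by our relations. By Step 2 and Lemma \ref{LR}, $N(\widetilde\g)$ is the set of all Lyndon words with no forbidden subword. The quotient $\g=\widetilde\g/\widetilde\g_{>c}$ therefore has $N(\g)=N$. By Lemma \ref{LR} and Facts \ref{facts}(3), $U\g\in\CK$.
\end{proof}

\section{Classes $\CK$ which contain a regular algebra}\label{sec:main}

\subsection{Proof of Theorem I}\label{proofI}
Take the configuration of Proposition \ref{staudt} and its Lyndon pair from Definition-Notation \ref{pairdef}. The binary coding gives (a), and the short coding gives (b). Neither construction depends on $K$.

(1) $\Longrightarrow$ (2) follows from Propositions \ref{staudt} and \ref{suff}.

(2) $\Longrightarrow$ (3) and (4). The Lie algebra has dimension $|N|$. Its enveloping algebra is AS regular by Facts \ref{facts}(4), and is a domain by the Poincar\'e-Birkhoff-Witt theorem.

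(3) or (4) $\Longrightarrow$ (1). Right multiplication by $z$ is injective on the given algebra. This is clear for a domain, and it is Proposition \ref{nzd}(2) for an AS regular algebra. Proposition \ref{nec} gives a weak realization, and Proposition \ref{staudt} gives a solution of $\Ec$. \qed

\begin{remark}\label{sharp}
With one letter the class consists of $K[z]$. If all atoms have length at most two, the pair is regular over every field. Indeed, let $\g$ be the free nilpotent Lie algebra of class two on $X$, modulo the brackets $[w]$ with $w\in W$ and $|w|=2$. Then $N(\g)=N$.
\end{remark}

\subsection{Proof of Theorem II}\label{proofII}
An algebra $A\in\CK$ is given by relations $w-\sum_vc_{w,v}v$, one for each $w\in W$, where $v$ runs over the normal words with $v>w$ and $|v|=|w|$. By the Diamond Lemma, the admissible tuples $\mathbf c=(c_{w,v})$ are the zeros of finitely many computable integer polynomials. The structure constants of $A$ in the normal basis are also computable integer polynomials in $\mathbf c$.

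By Proposition \ref{nzd}(1), the Yoneda algebra $E=\Ext_A(K,K)$ is finite-dimensional and lies in internal degrees at most $\sum_{l\in N}|l|$. It is therefore computed, with its product, by a fixed finite part of the cobar complex of $A$. The differentials in that part have entries in $\mathbb{Z}[\mathbf c]$.

By \cite[Corollary D]{LPWZ}, a connected graded algebra satisfies (i) and (iii) if and only if its Yoneda algebra is Frobenius. Condition (ii) holds throughout the class. So $A$ is AS regular if and only if $E$ is Frobenius.

This last condition is expressed by a first-order formula in $\mathbf c$ which does not depend on $K$. It is unaffected by extending $K$. By effective quantifier elimination for algebraically closed fields, it is therefore equivalent, over every field, to a Boolean combination of integer polynomial equations in $\mathbf c$.

Finally, an inequality $f\neq0$ can be replaced by $tf=1$ with a new unknown $t$. A disjunction of two systems can be replaced by the system of pairwise products of their polynomials. This produces the required system. \qed

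\subsection{Proof of Corollary \ref{cor}}
The equivalence in (1) follows from Theorems I and II. The problem 3-SAT reduces to polynomial equations over any field: impose $t_i^2=t_i$ for each variable and one cubic equation for each clause. So Theorem I gives NP-hardness. For (2), apply Theorem I to $f=0$. For (3), let $n$ be the product of the primes in $\Pi$, and apply Theorem I to the equations $n=0$ and $nt=1$, respectively. \qed

\medskip
The Lie algebras of Section \ref{sec:lie} are in general not graded by the multiplicities of the individual letters. Our results therefore leave the following open.

\begin{openquestion}
Does Theorem I(a) remain true if condition (3) asks for a \emph{bigraded} Artin-Schelter regular algebra?
\end{openquestion}

\section{Three Lyndon pairs with seven atoms}\label{sec:seven}

\begin{proof}[Proof of Theorem III]
Let $\g=\Lie(x,y)/J$ be graded. Let $D$ be the derivation $f\mapsto[f,y]$, and put $e_i=D^ix=[xy^i]$. Then
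\[
[x^2y^2]=[e_0,e_2],\qquad[xyxy^2]=[e_1,e_2],\qquad[xyxy^3]=[e_1,e_3].
\]
The Leibniz rule gives
\begin{equation}\label{leib}
D[e_0,e_2]=[e_1,e_2]+[e_0,e_3],\qquad D^2[e_0,e_2]=2[e_1,e_3]+[e_0,e_4].
\end{equation}
By Lemma \ref{LR}, $[w]=0$ in $\g$ whenever the Lyndon word $w$ is larger than all members of $N(\g)$ of the same length.

Suppose $N(\g)=N_{10}$. Then $\g_4=Ke_3$, and $e_4=[e_1,e_2]=0$. Hence $D\g_4=0$, and (\ref{leib}) gives $[e_0,e_3]=0$. Thus $\g_5=[\g_1,\g_4]=0$. This is impossible, since $N_{10}$ has an atom of length $5$.

Suppose $N(\g)=N_{11}$. Then $[e_0,e_2]=e_3=0$, and (\ref{leib}) gives $[e_1,e_2]=0$. This is impossible, since $xyxy^2$ is an atom.

Suppose $N(\g)=N_{12}$. Again $\g_4=Ke_3$ and $e_4=0$, so $D\g_4=0$. Now (\ref{leib}) gives $2[e_1,e_3]=0$. Since $xyxy^3$ is an atom, $\operatorname{char}K=2$.

Conversely, let $\operatorname{char}K=2$. Consider the Lie algebra $\mathfrak n$ with basis $e_0,e_1,e_2,e_3,f,g$, whose only nonzero brackets of basis elements are, up to order,
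\[
[e_0,e_3]=[e_1,e_2]=f,\qquad[e_1,e_3]=g.
\]
Define $De_i=e_{i+1}$ for $i\leq2$, $Df=g$, and $De_3=Dg=0$. The Leibniz rule on the pair $(e_0,e_2)$ reads $2f=0$, and on all other pairs it holds identically. So $D$ is a derivation.

Let $\g=\mathfrak n\oplus Ky$, with $[v,y]=Dv$ for $v\in\mathfrak n$. This seven-dimensional Lie algebra is bigraded and is generated by $x=e_0$ and $y$. Each $l\in N_{12}$ is the largest Lyndon word of its bidegree, and $[l]\neq0$ in $\g$. Hence $N_{12}\subseteq N(\g)$, and equality follows by counting.
\end{proof}

\end{document}
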